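\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prp}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\viol}{\mathrm{viol}}
\newcommand{\dist}{\mathrm{dist}}

\title{Minimax estimation of the optimal value of a noisy\\ optimization problem on a graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Each of the $n$ vertices of a graph must receive one of $q$ labels. The objective is a sum of unknown vertex rewards, observed once in Gaussian noise, minus known bounded edge penalties. We determine when the optimal value per vertex can be estimated at a fixed noise level. On graphs of bounded degree, all such problems admit a consistent estimator if and only if deleting $o(n)$ edges leaves components of size $o(\log n)$. On the $d$-dimensional lattice, $d\geq2$, with $q\geq 64$, the minimax risk is $(\log n)^{-1/(d+2)}$ for unrestricted rewards and $(\log n)^{-1/(d+1)}$ for bounded rewards, up to powers of $\log\log n$. The lower bounds combine moment matching with linear codes laid out in the graph.
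\end{abstract}

\section{Introduction}

The coefficients of a large optimization problem are often measured with an error that does not decrease as the problem grows. Examples are the data terms of an image segmentation model, the local fields of a spin system, and the returns of many local decisions in a network. Solving the problem with the measured coefficients overstates what can be achieved, an effect known as the optimizer's curse~\cite{SW}.

When the decisions do not interact, the optimal value is an additive functional of the coefficients. It can then be estimated consistently even though no single coefficient can~\cite{CL}. This paper asks how much interaction is compatible with consistency, and at what rate.

Let $G=(V,E)$ be a simple graph with $n$ vertices and let $q\geq2$. We observe
\begin{equation}\label{eq:model}
Y_v(a)=\theta_v(a)+\sigma\epsilon_v(a),\qquad v\in V,\quad a\in[q],
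\end{equation}
where $\theta\in\R^{V\times[q]}$ is unknown, $\sigma>0$ is known, and the $\epsilon_v(a)$ are independent standard normal variables.

\subsection{Optimal values and minimax risks}

Each edge $uv$ carries a known penalty $J_{uv}:[q]^2\to[0,1]$. The quantity to be estimated is
\begin{equation}\label{eq:F}
F_J(\theta):=\frac1n\max_{x\in[q]^V}\Big[\sum_{v\in V}\theta_v(x_v)-\sum_{uv\in E}J_{uv}(x_u,x_v)\Big].
\end{equation}
This is the maximum a posteriori value of a pairwise Markov random field or, up to sign, a ground state energy per site. The difficulty of the graph is measured by
\[
\cR(G,q,\sigma):=\sup_J\ \inf_{\widehat F}\ \sup_{\theta}\ \E_\theta\big|\widehat F-F_J(\theta)\big|,
\]
where the estimator may depend on $J$. We write $\cR_b(G,q)$ for the same quantity when $\sigma=1$ and $\theta$ is restricted to $\|\theta\|_\infty\leq1$.

The error of the plug-in estimator $F_J(Y)$ is at most $\sigma n^{-1}\sum_v\max_a|\epsilon_v(a)|$. Hence
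\begin{equation}\label{eq:plugin}
\cR(G,q,\sigma)\leq\sigma\sqrt{2\log(2q)},
\end{equation}
a bound that does not improve with $n$.

Our results involve the \emph{fragmentation profile} of $G$. For $R\geq1$, let $n\kappa_G(R)$ be the smallest number of edges cut by a partition of $V$ into sets of size at most $R$.

\subsection{Our contribution}

\begin{enumerate}
\item[(i)] We construct an estimator with risk at most $\kappa_G(R)+c_q\sigma\sqrt{R/\log n}$, for every graph and every $R\geq1$.
\item[(ii)] For bounded degree, we prove a converse. If $\kappa_G(\eta\log n)$ stays away from zero for some $\eta>0$, then for a suitable number of labels and suitable penalties, no estimator improves on \eqref{eq:plugin} by more than a constant factor. With (i), this characterizes the graphs on which consistent estimation is possible.
\item[(iii)] On lattices of dimension $d\geq2$, we determine the minimax risk up to a power of $\log\log n$, uniformly over $\sigma\leq1$. We do the same for bounded rewards.
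\end{enumerate}
To our knowledge, neither the condition for consistency nor the rate on a lattice was previously known.

\subsection{Related literature}

\paragraph{Nonsmooth functionals.} If $E=\emptyset$ and $q=2$, then \eqref{eq:F} is a linear functional plus a normalized $\ell_1$ norm. Building on Lepski, Nemirovski and Spokoiny~\cite{LNS}, Cai and Low~\cite{CL} showed that this norm can be estimated with error of order $(\log n)^{-1/2}$, or $\log\log n/\log n$ for bounded means, and no better. Their estimators and priors treat each coordinate separately. Non-additive functionals have been studied under smoothness assumptions, for instance in~\cite{KZ}, but $F_J$ is not differentiable.

We use several tools from this area. The deconvolution kernel is that of Stefanski and Carroll~\cite{SC}, and the Hermite estimators are those of~\cite{CL}. Moment-matching priors with a prescribed atom are obtained by a Hahn--Banach argument, as in Juditsky and Nemirovski~\cite{JN} and Carpentier and Verzelen~\cite{CV}. A Fourier version of this construction appears in Kotekal and Gao~\cite{KG}. Inverting the noise on blocks of logarithmic size is familiar from universal denoising~\cite{WOSVW}.

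\paragraph{The optimizer's curse.} Ito, Yabe and Fujimaki~\cite{IYF}, Gupta and Rusmevichientong~\cite{GR}, and Gupta, Huang and Rusmevichientong~\cite{GHR} correct the in-sample value of a data-driven decision. The last two papers work with many coefficients and fixed noise, as we do. Their strongest guarantees concern problems that split once a few variables are fixed or a few constraints are removed. Their target is the true value of the decision taken. Ours is the value attainable with full information.

\paragraph{Hyperfinite graphs and linear systems.} A family of graphs is hyperfinite if $\kappa_G(R)\to0$ uniformly as $R\to\infty$. Cutting a graph into small pieces is a standard device in approximation algorithms~\cite{LT,RWZ} and in property testing~\cite{Elek,NS}. Conversely, linear systems that are locally satisfiable but globally far from satisfiable give lower bounds in proof complexity~\cite{Gri} and in property testing~\cite{BOT}. Our construction for general graphs is of this kind. On lattices we use code concatenation~\cite{Forney}, which has also served to build spatially local quantum codes~\cite{BFHS}.

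\subsection{Further description of our results}

Table~\ref{tab} collects the rates. The first row is due to Cai and Low and corresponds formally to $d=0$ in the second row.

\begin{table}[h]
\caption{Minimax risks for $\sigma=1$. In the second and third rows, $q\geq64$ and powers of $\log\log n$ are omitted. In the last row, $q$ is a large enough constant.}\label{tab}
\begin{center}
\begin{tabular}{c|c|c}
Graph & Unrestricted $\theta$ & $\|\theta\|_\infty\leq1$\\ \hline\hline
No edges~\cite{CL} & $(\log n)^{-1/2}$ & $\log\log n/\log n$\\
Lattice of dimension $d\geq2$ & $(\log n)^{-1/(d+2)}$ & $(\log n)^{-1/(d+1)}$\\
Worst planar graph of degree $\leq4$ & $(\log n)^{-1/4}$ & $(\log n)^{-1/3}$\\
Bounded-degree expander & constant & --
\end{tabular}
\end{center}
\end{table}

The exponent $d+2$ arises as follows. Cutting the lattice into cubes of side $h$ changes $F_J$ by about $1/h$. Removing the noise down to resolution $1/h$ multiplies the variance by $e^{ch^2}$ for each of the $h^d$ vertices of a cube. Averaging over the cubes compensates for this as long as $h^{d+2}$ is below a small multiple of $\log n$. The main work of the paper is to show that both costs must be paid, and that they multiply.

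\subsection{Notation and organization}

We write $[k]=\{1,\ldots,k\}$, $\F$ for the field with two elements, $|s|$ for the Hamming weight of a binary word, and $h_2$ for the binary entropy in bits. Constants $c,c',C$ may change from line to line, and subscripts indicate what they depend on. The Fourier transform is $\widehat f(\omega)=\int e^{i\omega u}f(u)\,du$.

Section~\ref{sec:general} treats general graphs and Section~\ref{sec:lattice} treats lattices. Section~\ref{sec:disc} discusses extensions and remaining gaps. The proofs are in the Appendix.

\section{Estimation on a general graph}\label{sec:general}

\subsection{Minimax lower bound}

\begin{thm}\label{thm:lower}
Fix an integer $\Delta\geq1$ and reals $\varepsilon,\eta>0$. There exist $q_0$, depending on $(\Delta,\varepsilon)$, and $c,n_0>0$, depending on $(\Delta,\varepsilon,\eta)$, with the following property. If $G$ has $n\geq n_0$ vertices, maximum degree at most $\Delta$, and $\kappa_G(\eta\log n)\geq\varepsilon$, then
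\[
\cR(G,q,\sigma)\geq c\,\sigma\qquad\text{for all } q\geq q_0 \text{ and } \sigma\leq1 .
\]
\end{thm}

The proof stores a binary word $s$ in the signs of the rewards. The penalties are chosen so that $F_J$ measures the distance from $s$ to a linear code. The rewards are randomized so that the data reveal each bit of $s$ only with a small probability. It remains to find a word that is far from the code but agrees with some codeword on the revealed bits. We show that a graph which cannot be fragmented always supports such a code.

\subsection{Minimax upper bound}

Partition $V$ into pieces $B$ of size at most $R$, cutting $n\kappa_G(R)$ edges. Let $f_B(\theta_B)$ be the maximum in \eqref{eq:F}, without the factor $1/n$, for the subgraph induced by $B$. We estimate a smoothed version of each $f_B$ without bias.

Fix an even probability density $K$ whose Fourier transform is smooth and supported in $[-1,1]$. For $T\geq1$, define $L_T$ by $\widehat L_T(\omega)=\widehat K(\sigma\omega/T)e^{\sigma^2\omega^2/2}$, and set
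\begin{equation}\label{eq:est}
\widehat F:=\frac1n\sum_B\int_{\R^{B\times[q]}}f_B(Y_B+u)\prod_iL_T(u_i)\,du .
\end{equation}
We take $T^2$ proportional to $\log n/(qR)$, and we use the plug-in estimator if this gives $T<1$. For bounded rewards, $K$ is replaced by a polynomial kernel.

\begin{thm}\label{thm:upper}
For every graph with $n\geq16$ vertices and all $q\geq2$, $\sigma>0$ and $R\geq1$,
\[
\cR(G,q,\sigma)\leq\kappa_G(R)+c_q\,\sigma\sqrt{\frac{R}{\log n}},\qquad\quad
\cR_b(G,q)\leq\kappa_G(R)+c_q\frac{R\log\log n}{\log n}.
\]
\end{thm}

\subsection{Combination of the bounds}

\begin{cor}\label{cor:dich}
Let $(G_n)$ be graphs of uniformly bounded degree, where $G_n$ has $n$ vertices, and fix $\sigma\in(0,1]$. Then $\cR(G_n,q,\sigma)\to0$ for every $q$ if and only if
\begin{equation}\label{eq:cond}
\kappa_{G_n}(\eta\log n)\to0\qquad\text{for every }\eta>0 .
\end{equation}
\end{cor}

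Indeed, under \eqref{eq:cond}, Theorem~\ref{thm:upper} bounds the upper limit of the risk by $c_q\sqrt\eta$ for every $\eta$. If \eqref{eq:cond} fails, Theorem~\ref{thm:lower} applies along a subsequence.

By a diagonal argument, \eqref{eq:cond} says that deleting $o(n)$ edges leaves components of size $o(\log n)$. It holds for every hyperfinite family and fails for expanders. The scale $\log n$ is exact: a disjoint union of expanders of size $s_n$ satisfies \eqref{eq:cond} if and only if $s_n=o(\log n)$.

\section{Estimation on a lattice}\label{sec:lattice}

Let $G_{m,d}$ be the nearest-neighbour graph on $[m]^d$, with $n=m^d$, and define
\[
\psi_{n,\sigma}:=\min\Big\{\sigma,\ \Big(\frac{\sigma^2}{\log n}\Big)^{1/(d+2)}\Big\}.
\]

\subsection{Minimax lower bound}

\begin{thm}\label{thm:lattice}
For each $d\geq2$ there exist $C_d$ and $n_d$ such that, for all $n\geq n_d$, $q\geq64$ and $\sigma\leq1$,
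\[
\cR(G_{m,d},q,\sigma)\geq\frac{\psi_{n,\sigma}}{(\log\log n)^{C_d}},\qquad\quad
\cR_b(G_{m,d},q)\geq\frac{(\log n)^{-1/(d+1)}}{(\log\log n)^{C_d}} .
\]
\end{thm}

The difficulty is that only about $\ell^{d-1}$ bits can cross a cube of side $\ell$. A direct layout of a good code in the cube therefore involves $\ell^{d-1}$ hidden bits, whereas matching the upper bound requires nearly $\ell^d$. We replace each of these bits by a smaller copy of the whole construction, of volume about $\ell$, and iterate. The smaller copies cannot be bypassed, because one violated edge costs more than all the rewards they protect.

\subsection{Minimax upper bound}

Cutting into cubes of side $h$ gives $\kappa_{G_{m,d}}(h^d)\leq d/h$. We apply Theorem~\ref{thm:upper} with $h=\lfloor(\log n/\sigma^2)^{1/(d+2)}\rfloor$ for unrestricted rewards, and with $h=\lfloor(\log n/\log\log n)^{1/(d+1)}\rfloor$ for bounded rewards. Together with \eqref{eq:plugin}, this yields the following.

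\begin{cor}\label{cor:lattice}
For all $d\geq1$, $q\geq2$, $n\geq16$ and $\sigma\leq1$,
\[
\cR(G_{m,d},q,\sigma)\leq c_{d,q}\,\psi_{n,\sigma},\qquad\quad
\cR_b(G_{m,d},q)\leq c_{d,q}\Big(\frac{\log\log n}{\log n}\Big)^{1/(d+1)} .
\]
\end{cor}

Thus, for $d\geq2$ and $q\geq64$, and up to powers of $\log\log n$, the plug-in rate $\sigma$ is optimal when $\sigma\leq(\log n)^{-1/d}$ and can be improved above this level.

Planar graphs of degree at most $\Delta$ satisfy $\kappa_G(R)\leq c\Delta/\sqrt R$~\cite{LT}. They therefore obey the upper bounds for $d=2$, and Theorem~\ref{thm:lattice} shows that the square grid is essentially the hardest of them.

\section{Discussion}\label{sec:disc}

\subsection{Other functionals}

The first bound of Theorem~\ref{thm:upper} uses two properties of the unnormalized optimum. It is $1$-Lipschitz for the $\ell_1$ norm, and it is additive over the pieces of a partition up to the number of cut edges. The bound therefore also holds for the free energy at any temperature.

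\subsection{Remaining gaps}

The bounds of Section~\ref{sec:lattice} differ by a power of $\log\log n$, which we have not removed. Our lower bound does not cover $d=1$. Both lower bounds use specially designed penalties and more than two labels, so a particular model, such as the ferromagnetic Ising model, may admit a faster rate.

\appendix

\section{Proofs of the lower bounds}

We use two standard inequalities. A Hamming ball of radius $\gamma N$ in $\F^N$, with $\gamma\leq1/2$, has at most $2^{h_2(\gamma)N}$ points. By the Cauchy--Schwarz inequality with weight $1+u^2$ and Plancherel's identity,
\begin{equation}\label{eq:carlson}
\|f\|_1^2\leq\|\widehat f\|_2^2+\|\widehat f\,'\|_2^2 .
\end{equation}

\subsection{Reduction to linear codes}

A \emph{local system of width $r$} on $G$ places $r$ binary variables at each vertex. It consists of homogeneous linear equations over $\F$, each attached to an edge and involving only variables at the endpoints of that edge. A set $I$ of $N$ variables is designated as the \emph{data bits}. The restrictions to $I$ of the solutions form a linear code $\cC\subset\F^I$.

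For an assignment $\xi$ of all the variables, let $\viol(\xi)$ be the number of edges carrying a violated equation. For $s\in\F^I$ and $\lambda>0$, put
\[
\dist_\lambda(s):=\min_\xi\big\{|\xi_I-s|+\lambda\,\viol(\xi)\big\}.
\]
This function vanishes on $\cC$ and is constant on each coset of $\cC$. We say that $S\subset I$ \emph{exposes} $s$ if no word of $\cC$ agrees with $s$ on $S$.

The first lemma hides a single bit. Below, $\check\nu$ is the image of $\nu$ under $u\mapsto-u$.

\begin{lem}\label{lem:prior}
There exist numerical constants $c_1,c_2,t_0>0$ such that the following holds for $p\in(0,1/2]$ and $t\geq t_0$. In each of the two cases below, some probability measure $\nu$ satisfies
\[
\nu(\{\alpha\})\geq1-p,\qquad \big\|\nu*\cN(0,\sigma_0^2)-\check\nu*\cN(0,\sigma_0^2)\big\|_{TV}\leq e^{-t}.
\]
\begin{enumerate}
\item[(a)] $\sigma_0>0$ and $\alpha=c_1p\sigma_0/\sqrt t$. In this case $\int u^2\,d\nu\leq c_2(\alpha/p)^2$.
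\item[(b)] $\sigma_0=1/8$ and $\alpha=c_1p/t\leq1/4$. In this case $\nu$ is supported in $[-1/2,1/2]$.
\end{enumerate}
\end{lem}

\begin{prp}\label{prp:red}
Consider a local system of width $r$ and a word $s^*$ with $\dist_\lambda(s^*)\geq\gamma N$, where $\gamma\in(0,1]$. Let $t\geq t_0$, and let $S$ contain each data bit independently with probability $e^{-t}$. Take $\alpha$ and $\nu$ from Lemma~\ref{lem:prior}, with $p=\gamma/160$ and $\sigma_0=2^{-r}\sigma$. Assume that
\begin{equation}\label{eq:hyp}
\mathbb P(S\text{ exposes }s^*)\leq\frac1{10},\qquad 2\alpha\lambda\leq1,\qquad\int u^2\,d\nu\leq\frac{\alpha^2\gamma^2N}{320}.
\end{equation}
Then $\cR(G,q,\sigma)\geq\alpha\gamma N/(6n)$ for all $q\geq4^r$. If $r=3$, $\sigma=1$, case (b) is used, and each vertex has at most one data bit, then the same bound holds for $\cR_b(G,q)$.
\end{prp}

\begin{proof}
\textbf{Step 1: The optimization problem.} A label at $v$ is a pair $(\xi_v,\zeta_v)\in\F^r\times\F^r$, where $\xi_v$ assigns the variables of the system at $v$. Set $J_{uv}=2\alpha\lambda$ if an equation on $uv$ is violated, and $J_{uv}=0$ otherwise. Let $I_v$ be the set of data bits at $v$. Given $\vartheta\in\R^I$, define
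\[
\theta_v(\xi_v,\zeta_v)=\sum_{i\in I_v}\big[(-1)^{\zeta_i}\vartheta_i-2\alpha\1\{\zeta_i\neq\xi_i\}\big].
\]
If $q>4^r$, the remaining labels receive reward $-1$ and penalty $1$ on every edge. They do not affect the maximum, since each vertex has an original label with nonnegative reward. Under the additional assumptions of the proposition, the priors below satisfy $\|\theta\|_\infty\leq1$.

Maximizing the $i$th term over $\zeta_i$ gives $|\vartheta_i|-2\alpha b_i(\xi_i)$, where
\[
b_i(\xi_i)=\min\{1,|\vartheta_i|/\alpha\}\,\1\{(-1)^{\xi_i}\vartheta_i<0\}\in[0,1].
\]
Therefore
\[
nF_J(\theta)=\sum_i|\vartheta_i|-2\alpha\min_\xi\Big\{\sum_ib_i(\xi_i)+\lambda\,\viol(\xi)\Big\}.
\]

\medskip\noindent\textbf{Step 2: The two priors.} Draw $s$ uniformly from $\cC$ under the first prior, and uniformly from $s^*+\cC$ under the second. Let $\vartheta_i=(-1)^{s_i}W_i$, where the $W_i$ are independent with law $\nu$ and independent of $s$. When $W_i=\alpha$, we have $b_i(\xi_i)=\1\{\xi_i\neq s_i\}$. With $N_1=\#\{i:W_i\neq\alpha\}$, it follows that
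\[
\Big|nF_J(\theta)-\sum_i|W_i|+2\alpha\,\dist_\lambda(s)\Big|\leq2\alpha N_1 .
\]
Write $\bar w=\E|W_i|$. By Markov's inequality, $N_1\leq\gamma N/8$ with probability at least $19/20$. By Chebyshev's inequality and \eqref{eq:hyp}, $|\sum_i|W_i|-N\bar w|\leq\alpha\gamma N/4$ with probability at least $19/20$. Hence, with probability at least $9/10$ in each case,
\begin{equation}\label{eq:sep}
nF_J\geq N\bar w-\tfrac12\alpha\gamma N\ \text{ (first prior)},\qquad nF_J\leq N\bar w-\tfrac32\alpha\gamma N\ \text{ (second prior)}.
\end{equation}

\medskip\noindent\textbf{Step 3: Control of the total variation distance.} The vectors $((-1)^{\zeta_i})_{(\xi_v,\zeta_v)}$, $i\in I_v$, are orthogonal with squared norm $4^r$. The data are thus equivalent to independent observations $\cN(\vartheta_i,\sigma_0^2)$, $i\in I$.

Given $s$, the $i$th observation has law $Q_{s_i}$, where $\|Q_0-Q_1\|_{TV}\leq e^{-t}$. We may write $Q_j=(1-e^{-t})Q+e^{-t}Q'_j$ for probability measures $Q,Q'_0,Q'_1$. Let $S$ be the set of coordinates drawn from the second component. It is independent of $s$, and given $S$ the law of the data depends on $s$ only through $s_S$. If $S$ does not expose $s^*$, then $s_S$ has the same law under the two priors. The two marginal laws of the data are therefore at total variation distance at most $1/10$.

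Now compare any estimator with the midpoint of the two bounds in \eqref{eq:sep}. The two error probabilities of this test sum to at least $9/10$. Under one of the priors, the estimation error is thus at least $\alpha\gamma N/(2n)$ with probability at least $(9/10-2/10)/2>1/3$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:prior}]
In each case we construct an odd signed measure $g$ of total mass at most $2p$. We then set
\[
\mu=\delta_\alpha-\delta_{-\alpha}+g,\qquad \nu=\frac{\delta_\alpha+g_+}{1+g_+(\R)}.
\]
This gives $\nu(\{\alpha\})\geq1-p$ and $\nu-\check\nu=\mu/(1+g_+(\R))$. It remains to bound $\mu*\cN(0,\sigma_0^2)$.

(a) By scaling, assume $\sigma_0=1$, and let $\phi$ be the standard normal density. Let $\widehat k$ be smooth and even, equal to $1$ on $[-1,1]$, and supported in $[-2,2]$. Put $T=2\sqrt t$ and $k_T(u)=Tk(Tu)$. Let $g$ have density $k_T(u+\alpha)-k_T(u-\alpha)$.

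The mass of $g$ is at most $2\alpha T\|k'\|_1$, which is at most $2p$ for $c_1$ small. The second moment of $\nu$ is at most $c(\alpha^2+T^{-2})\leq c_2(\alpha/p)^2$. Moreover, $\|\mu*\phi\|_1\leq2\|\phi-k_T*\phi\|_1$. The Fourier transform of $\phi-k_T*\phi$ is $(1-\widehat k(\omega/T))e^{-\omega^2/2}$, which vanishes on $[-T,T]$. By \eqref{eq:carlson},
\[
\|\phi-k_T*\phi\|_1\leq c\sqrt T\,e^{-T^2/2}\leq e^{-t}\qquad\text{for }t\geq t_0 .
\]

(b) Put $T=\lceil t\rceil$, and equip the polynomials of degree at most $T$ with the supremum norm on $[-1/2,1/2]$. Bernstein's inequality~\cite{DL} gives $|P'|\leq4T\|P\|$ on $[-1/4,1/4]$. The functional $P\mapsto P(-\alpha)-P(\alpha)$ thus has norm at most $8\alpha T$, which is at most $2p$ for $c_1$ small. By the Hahn--Banach and Riesz theorems, it is represented by a signed measure $g$ on $[-1/2,1/2]$ of mass at most $2p$. Replacing $g$ by $(g-\check g)/2$ makes it odd.

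The measure $\mu$ has mass at most $3$ and annihilates all polynomials of degree at most $T$. We use the Hermite expansion $\phi(y-u)=\phi(y)\sum_j\mathrm{He}_j(y)u^j/j!$, in which $\|\mathrm{He}_j\phi\|_1\leq\sqrt{j!}$. Since $|u|/\sigma_0\leq4$ on the support of $\mu$, the mass of $\mu*\cN(0,\sigma_0^2)$ is at most $3\sum_{j>T}4^j/\sqrt{j!}$. This is at most $e^{-t}$ for $t\geq t_0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

Let $R=\eta\log n$. Recall that in a graph of maximum degree $\Delta$, at most $(e\Delta)^j$ connected sets of size $j$ contain a given vertex.

\paragraph{Step 1: A subgraph in which small sets expand.} As long as the current graph contains a nonempty set $U$ with $|U|\leq R$ and fewer than $\varepsilon|U|/2$ outgoing edges, delete $U$. Call the remaining graph $G'=(V',E')$. Its edge boundaries satisfy
\begin{equation}\label{eq:exp}
|\partial U|\geq\varepsilon|U|/2\qquad\text{for all }U\subset V'\text{ with }|U|\leq R.
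\end{equation}
The deleted sets and the singletons of $V'$ form a partition that cuts at most $\varepsilon n/2+|E'|$ edges. Since $\kappa_G(R)\geq\varepsilon$, we get $|E'|\geq\varepsilon n/2$ and $|V'|\geq\varepsilon n/\Delta$. From now on, degrees and connectivity refer to $G'$.

\paragraph{Step 2: Construction of the code.} Let $k$ be a large even integer, and put $k$ binary variables on each edge of $G'$. At each $v\in V'$, draw $k\deg(v)/2+1$ independent uniform linear forms in the variables of the incident edges. There are $k|E'|+|V'|$ forms in total.

Call a connected set $U$ with $|U|\leq R$ \emph{bad} if some vanishing sum of forms uses at least one form from each vertex of $U$, and no others. Let $e(U)$ be the number of edges inside $U$. There are at most $2^{ke(U)+k|\partial U|/2+|U|}$ such sums. Each is a uniform random form in $k(e(U)+|\partial U|)$ variables. By \eqref{eq:exp}, $U$ is bad with probability at most $2^{-(k\varepsilon/4-1)|U|}$. A given vertex thus lies in a bad set with probability at most
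\[
\sum_{j\geq1}\big(2e\Delta\,2^{-k\varepsilon/4}\big)^j\leq\frac1{k\Delta+2},
\]
provided that $k=k(\Delta,\varepsilon)$ is large enough.

Fix a realization in which at most $|V'|/(k\Delta+2)$ vertices lie in bad sets, and discard the forms at these vertices. At most $|V'|/2$ forms are lost. The number $N$ of remaining forms satisfies
\[
k|E'|+|V'|/2\leq N\leq(k\Delta/2+1)|V'| .
\]

We now define a local system of width $r=2k\Delta$. Each vertex of $V'$ stores a copy of the variables on its incident edges, and one data bit for each of its remaining forms. The equations state that the two copies of each variable agree and that each data bit equals its form. Equations of the second kind are attached to any edge of $G'$ at the vertex concerned.

\paragraph{Step 3: A distant word.} We have $\dim\cC\leq k|E'|\leq(1-1/r)N$. Choose $\gamma\in(0,1/2)$ with $h_2(\gamma)<1/r$. By counting, some word $s^*$ is at Hamming distance at least $\gamma N$ from $\cC$.

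Given an assignment $\xi$, select one copy of each edge variable. The resulting codeword differs from $\xi_I$ only at endpoints of violated edges, hence in at most $2r\,\viol(\xi)$ places. It follows that $\dist_{2r}(s^*)\geq\gamma N$.

\paragraph{Step 4: Conclusion.} If $S$ exposes $s^*$, the forms indexed by $S$ are linearly dependent. Take a nonempty vanishing sum of them, and consider the set of vertices it uses. Distinct connected components of this set involve disjoint variables, so each component carries a vanishing sum. No component is bad, since its forms were not discarded. Each component therefore has more than $R$ vertices.

Hence there is a connected set of $\lfloor R\rfloor+1$ vertices, each with a data bit in $S$. This has probability at most $n(e\Delta r\,e^{-t})^{\lfloor R\rfloor+1}$, which is at most $1/n$ if $t=t(\Delta,r,\eta)$ is large enough.

Apply Proposition~\ref{prp:red} with case (a) and $\lambda=2r$. Increasing $t$ if necessary gives $2\alpha\lambda\leq1$. The other two conditions in \eqref{eq:hyp} hold for large $n$, because $N\geq\varepsilon n/(2\Delta)$. Since $\alpha$ is a constant multiple of $\sigma$, the theorem follows with $q_0=4^r$. \qed

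\subsection{Proof of Theorem~\ref{thm:lattice}}

In this proof, constants depend only on $d$. We first allow many variables per site. An \emph{array} on $[\ell]^d$ is a homogeneous linear system over $\F$ in which every variable and every equation is located at a site. Each equation involves only variables at $\ell_\infty$ distance at most $1$ from its site. At most one variable per site is a data bit. The code and the notion of exposure are defined as before.

\begin{lem}\label{lem:array}
For every power of two $\ell\geq2^d$, there exist an array on $[\ell]^d$, a word $s^*$, and a number $D\geq\ell^d/(\log\ell)^C$ with the following properties.
\begin{enumerate}
\item[(i)] Each site holds at most $\rho:=\lceil C\log\ell\rceil$ variables and at most $\rho$ equations.
\item[(ii)] No set of fewer than $D$ data bits exposes $s^*$.
\item[(iii)] Every assignment $\xi$ that violates $v$ equations satisfies $|\xi_I-s^*|+\ell v\geq D$.
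\end{enumerate}
\end{lem}

The lemma is proved at the end of this subsection.

\paragraph{Step 1: Reduction to width three.} Let $M=3^d\rho$, and replace each site of the array by a cell of side $M$. Number the variables in $[M]$ so that variables at $\ell_\infty$ distance at most $2$ have different numbers. This is possible by reducing the sites modulo $3$. Number the equations in $[M]$ so that equations at the same site have different numbers.

A variable with number $i$ at site $x$ is copied throughout the cells of the sites within distance $1$ of $x$, at every point $y$ with $y_1\equiv i$ or $y_2\equiv i\pmod M$. These points form a connected set, because $d\geq2$. We require adjacent copies to be equal. By the numbering, each point holds at most two copies.

An equation with number $i$ at site $x$ is assigned a segment that crosses the cell of $x$ in the first direction, with $y_2\equiv i$. This segment meets the hyperplane $y_1\equiv i'$ of each variable $i'$ of the equation exactly once. A third bit at each point of the segment holds the running sum of these copies, and the last sum is required to vanish. Different equations use disjoint segments.

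Designate one copy of each variable in its own cell. The designated copies of the data bits are the new data bits. We obtain a local system of width $3$ on $[M\ell]^d$, with the same code and at most one data bit per vertex.

Given any assignment, read each variable of the array at its designated copy. An equation of the array at $x$ then holds unless a violated edge lies in the cells within distance $2$ of $x$. One violated edge thus accounts for at most $5^d\rho$ violated equations. By (iii), $\dist_\lambda(s^*)\geq D$ for $\lambda=5^d\rho\ell$.

\paragraph{Step 2: Tiling.} We will take $\ell^d\leq\log n$, so that $M\ell\leq m$ for large $n$. Place $n_1\geq n/(2M\ell)^d$ disjoint copies of this system in $[m]^d$, and let $s^*$ now denote the concatenation of their words. Then $\dist_\lambda(s^*)\geq n_1D$. Each copy has at most $\ell^d$ data bits, and at least $D$ by (iii) applied to $\xi=0$. Hence
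\[
\gamma:=n_1D/N\in[(\log\ell)^{-C},1].
\]
By (ii), $S$ can expose $s^*$ only if it contains at least $D$ data bits of one copy. This has probability at most $n\,2^{\ell^d}e^{-tD}$. Take
\[
t=\Lambda\,\frac{\log n}{\ell^d},\qquad\Lambda=(\log\log n)^{C'} .
\]
For $C'$ large enough and $n$ large, we have $t\geq t_0$ and this probability is below $1/10$. If the other two conditions in \eqref{eq:hyp} hold, Proposition~\ref{prp:red} bounds the risk from below by
\begin{equation}\label{eq:final}
\frac{\alpha n_1D}{6n}\geq\frac{\alpha D}{6(2M\ell)^d}\geq\frac{\alpha}{(\log\log n)^{C}}.
\end{equation}

\paragraph{Step 3: Choice of $\ell$.} For unrestricted rewards, let $\ell$ be the largest power of two such that $\ell^d\leq\log n$ and $\sigma^2\ell^{d+2}\leq\log n$. As $\sigma\leq1$, we have $\ell\geq2^d$ for large $n$. The choice of $\ell$ gives
\[
c\,\psi_{n,\sigma}\leq\sigma\sqrt{\ell^d/\log n}\leq1/\ell .
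\]
Case (a) of Lemma~\ref{lem:prior} has $\alpha=c\gamma\Lambda^{-1/2}\sigma\sqrt{\ell^d/\log n}$. Thus $2\alpha\lambda\leq1$ for $C'$ large enough. The moment condition reduces to $N\geq C\gamma^{-4}$, which holds because $N\geq n/(\log n)^C$. The first bound of the theorem follows from \eqref{eq:final}.

For bounded rewards, let $\ell$ be the largest power of two such that $\ell^{d+1}\leq\log n$. Case (b) has $\alpha=c\gamma\Lambda^{-1}\ell^d/\log n$, where
\[
c(\log n)^{-1/(d+1)}\leq\ell^d/\log n\leq1/\ell .
\]
Again $2\alpha\lambda\leq1$. The moment condition holds because $\alpha\gamma\geq(\log n)^{-C}$. The second bound follows from \eqref{eq:final}. \qed

\begin{proof}[Proof of Lemma~\ref{lem:array}]
\textbf{Step 1: A product code.} For every even $\ell$, there is a matrix $A\in\F^{(\ell/2)\times\ell}$ in which every nonempty sum of rows has weight at least $\ell/10$. Indeed, since $h_2(1/10)<1/2$, a uniform random matrix has this property with positive probability.

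Put $k=\ell^{d-1}$ and $H=A^{\otimes(d-1)}$. This matrix has $k$ columns and $k'=2^{1-d}k$ rows. The minimum distance of a product code is the product of the minimum distances, so every nonempty sum of rows of $H$ has weight at least $10^{1-d}k$. Consequently, $H$ keeps full row rank when fewer than $10^{1-d}k$ columns are deleted.

Fix $c_3\in(0,10^{1-d}]$ with $h_2(c_3)<2^{1-d}$. We have shown:
\begin{equation}\label{eq:erase}
\text{for every $w\in\F^{k'}$, the system $Hu=w$ has a solution vanishing on any given set of size $<c_3k$.}
\end{equation}

\medskip\noindent\textbf{Step 2: Computing $Hu$ in a cube.} Index $u\in\F^k$ by the lines of $[\ell]^d$ parallel to the first axis. Pad $A$ with zero rows to make it square. For each $a\in[d]$, introduce a variable $u^a(x)$ at every site, with equations making $u^a$ constant along the $a$th axis. The values of $u^1$ on the lines represent $u$. For $a<d$, impose
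\[
u^{a+1}(x)=\sum_{j=1}^\ell A(x_a,j)\,u^a(x_1,\ldots,x_a,j,x_{a+2},\ldots,x_d),
\]
using one running sum per site along axis $a+1$.

For each $u$, these equations have a unique solution. In that solution, $u^d$ is a function of $(x_1,\ldots,x_{d-1})$ whose restriction to $[\ell/2]^{d-1}$ equals $Hu$. The construction uses a bounded number of variables and equations per site.

\medskip\noindent\textbf{Step 3: Recursive gadgets.} A \emph{gadget} of side $\ell$ and strength $D(\ell)$ is an array on $[\ell]^d$ with a distinguished variable $z(x)$ at each site, and with equations making $z$ constant. The common value of $z$ in a solution is called its output. We require two properties.
\begin{enumerate}
\item[(G1)] For every set $S$ of fewer than $D(\ell)$ data bits, some solution has output $1$ and vanishes on $S$.
\item[(G2)] Every solution with output $1$ has at least $D(\ell)$ nonzero data bits.
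\end{enumerate}
If $\ell<2^d$, we designate $z$ at one site as the only data bit and take $D(\ell)=1$.

Now let $\ell=2^j$ with $j\geq d$, and put $h=2^{\lfloor j/d\rfloor}$, so that $h^d\leq\ell<2^dh^d$. Tile $[\ell]^d$ by cubes of side $h$. A column of cubes in the first direction contains $h^{d-1}$ lines and $\ell/h\geq h^{d-1}$ cubes. We can therefore assign to the $k$ lines $y$ distinct cubes $Q_y$, with $Q_y$ meeting $y$.

Place a gadget of side $h$ in each $Q_y$. The data bits of these gadgets are the data bits of the new array. Add the equations of Step 2. For each $y$, choose a site of $y\cap Q_y$, let $u_y$ denote the distinguished variable of $Q_y$ at that site, and add the equation $u^1=u_y$ there.

Since $2^{h_2(c_3)k}<2^{k'}$, some $w\in\F^{k'}$ is not a sum of at most $c_3k$ columns of $H$. Introduce the new distinguished variable $z$, and impose $Hu=zw$ through the equations $u^d(x)=w(x_1,\ldots,x_{d-1})z(x)$ for $x_1,\ldots,x_{d-1}\leq\ell/2$.

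This is a gadget of strength $D(\ell)=c_3kD(h)$. Indeed, output $1$ forces $|u|>c_3k$, which gives (G2). If $|S|<c_3kD(h)$, then fewer than $c_3k$ cubes contain $D(h)$ or more elements of $S$. By \eqref{eq:erase}, we may solve $Hu=w$ with $u$ vanishing on these cubes. Use the zero solution in $Q_y$ when $u_y=0$, and a solution given by (G1) when $u_y=1$. This proves (G1).

The recursion has depth at most $\log_2\log_2\ell$. Each level adds a bounded number of variables and equations per site, and
\[
D(\ell)/\ell^d\geq c_32^{-d}D(h)/h^d .
\]
Hence, for $\ell\geq2^d$,
\begin{equation}\label{eq:Dh}
\ell/(\log\ell)^C\leq D(h)\leq h^d\leq\ell .
\end{equation}

\medskip\noindent\textbf{Step 4: The outermost level.} The array of the lemma is built as in Step 3, except that we omit $z$ and impose $Hu=0$. Property (i) follows from the bound on the depth.

Let $\cE$ be the set of equations that do not belong to the gadgets in the cubes $Q_y$, so that $|\cE|\leq C\ell^d$. Each coordinate of $Hu$ is a linear form that vanishes on all solutions of $\cE$. It is therefore a linear combination of the equations in $\cE$. This means that there are vectors $g_f\in\F^{k'}$, $f\in\cE$, such that every assignment satisfies
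\begin{equation}\label{eq:synd}
Hu=\sum_{f\in\cE\text{ violated}}g_f .
\end{equation}

Let $\mathcal G$ consist of the vectors $g_f$ and the columns of $H$, and put $b=c_4k/\log\ell$. For $c_4$ small enough, we have $b\leq c_3k$ and $(|\mathcal G|+1)^b<2^{k'}$. Some $w\in\F^{k'}$ is then not a sum of at most $b$ elements of $\mathcal G$.

Choose $u^*$ with $Hu^*=w$. In each $Q_y$, choose a solution with output $u^*_y$. Let $\xi^*$ be the resulting assignment of the gadgets, and let $s^*$ be its data bits. Put $D=bD(h)$. By \eqref{eq:Dh}, $D\geq\ell^d/(\log\ell)^C$.

To prove (ii), let $|S|<D$. As in Step 3, there are solutions $\xi'$ of the gadgets that vanish on $S$ and whose outputs satisfy $Hu'=w$. The outputs of $\xi^*+\xi'$ lie in the kernel of $H$. Thus $\xi^*+\xi'$ extends to a solution of the array, and this solution agrees with $s^*$ on $S$.

To prove (iii), let $\xi$ violate $v$ equations. Suppose that $u_y\neq u^*_y$. Then either $\xi$ violates an equation of the gadget in $Q_y$, or (G2) applied to $\xi+\xi^*$ shows that $\xi_I$ and $s^*$ differ in at least $D(h)$ places of $Q_y$. By \eqref{eq:synd}, the vector
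\[
w=Hu+H(u+u^*)
\]
is therefore a sum of at most $v+|\xi_I-s^*|/D(h)$ elements of $\mathcal G$. This number must exceed $b$. Multiplying by $D(h)$ and using $D(h)\leq\ell$ gives (iii).
\end{proof}

\section{Proofs of the upper bounds}

We prove Theorem~\ref{thm:upper}. The penalties lie in $[0,1]$, so
\[
0\leq\frac1n\sum_Bf_B(\theta_B)-F_J(\theta)\leq\kappa_G(R).
\]
It suffices to estimate $n^{-1}\sum_Bf_B(\theta_B)$. Each $f_B$ is $1$-Lipschitz for the $\ell_1$ norm, and estimators computed on different pieces are independent.

\subsection{Unrestricted rewards}

The convolution of $L_T$ with $\cN(0,\sigma^2)$ is the probability density $K_T(u)=(T/\sigma)K(Tu/\sigma)$. The term of \eqref{eq:est} indexed by $B$ thus has expectation
\[
\int f_B(\theta_B+u)\prod_iK_T(u_i)\,du ,
\]
which is within $cq|B|\sigma/T$ of $f_B(\theta_B)$.

The norm $\|L_T\|_1$ does not depend on $\sigma$. By \eqref{eq:carlson},
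\[
\|L_T\|_1\leq cT^{3/2}e^{T^2/2}\leq e^{c_0T^2}\qquad\text{for }T\geq1 .
\]
The term indexed by $B$ is therefore Lipschitz in each of its $q|B|$ observations, with constant at most $e^{c_0qRT^2}$. The Gaussian Poincar\'e inequality gives
\[
\operatorname{Var}(\widehat F)\leq\frac{q\sigma^2}{n}\,e^{2c_0qRT^2}.
\]
Take $T^2=\log n/(4c_0qR)$. If $T\geq1$, then
\[
\E_\theta|\widehat F-F_J(\theta)|\leq\kappa_G(R)+cq\sigma/T+\sigma\sqrt q\,n^{-1/4},
\]
which is the announced bound. If $T<1$, the bound follows from \eqref{eq:plugin}. \qed

\subsection{Bounded rewards}

For each integer $T\geq1$, the Jackson kernel~\cite{DL} provides a probability density on $[-\pi,\pi]$ of the form
\[
\frac1{2\pi}\Big(1+2\sum_{j=1}^T\rho_j\cos(j\omega)\Big),\qquad|\rho_j|\leq1,
\]
with first absolute moment at most $c/T$. Let $\Omega$ have this density. Given $u=\cos\varphi\in[-1,1]$, define $\beta\in[0,\pi]$ by $\cos\beta=\cos(\varphi+\Omega)$. Then $\E|\cos\beta-u|\leq c/T$, and $\beta$ has density
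\[
p(u,\beta)=\frac1\pi\Big(1+2\sum_{j=1}^T\rho_j\cos(j\beta)\,C_j(u)\Big),
\]
where $C_j$ is the $j$th Chebyshev polynomial.

Define $\widetilde p(y,\beta)$ by replacing each monomial $u^j$ in this expression with $\mathrm{He}_j(y)$. If $X\sim\cN(u,1)$ and $|u|\leq1$, then, by~\cite{CL},
\[
\E\,\mathrm{He}_j(X)=u^j,\qquad\E\,\mathrm{He}_j(X)^2=j!\sum_{i=0}^j\binom ji\frac{u^{2i}}{i!}\leq2^jj!\,.
\]
The absolute values of the coefficients of $C_j$ sum to at most $3^j$. Hence
\[
\E\,\widetilde p(X,\beta)=p(u,\beta),\qquad\E\Big(\int_0^\pi|\widetilde p(X,\beta)|\,d\beta\Big)^2\leq e^{c_0T\log(2T)}.
\]

We estimate $f_B(\theta_B)$ by
\[
\int_{[0,\pi]^{B\times[q]}}f_B\big((\cos\beta_i)_i\big)\prod_i\widetilde p(Y_i,\beta_i)\,d\beta .
\]
The bias is at most $cq|B|/T$. Since $|f_B|\leq2R^2$ on the unit cube, the variance is at most $4R^4e^{c_0qRT\log(2T)}$.

Take $T=\lfloor c'\log n/(qR\log\log n)\rfloor$ with $c'$ small. If $T\geq1$, then $R\leq\log n$ and the exponential is at most $\sqrt n$. The total error is then at most
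\[
\kappa_G(R)+cq/T+2(\log n)^2n^{-1/4},
\]
which gives the announced bound. If $T=0$, the bound follows from \eqref{eq:plugin}. \qed

\end{document}
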